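\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\btw}{\mathsf{btw}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\title[Friedman's Problem 41 Has No Effective Solution]{Structurally Complete Logics:\\ Friedman's Problem 41 Has No Effective Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman's Problem 41 asks for a set of propositional formulas which contains a disjunction exactly when it contains a disjunct, and an implication exactly when the corresponding rule is admissible. Medvedev's logic is a solution; it has recently been shown to be undecidable, and not to be the only solution. We prove that every solution is $\Pi^0_1$-hard. In particular, no recursively axiomatizable intermediate logic with the disjunction property is structurally complete. The proof reads a periodic tiling off a substitution, and does not assume the finite model property. The same argument shows that every recursively axiomatizable, structurally complete intermediate logic has bounded top width.
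\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rule $A/B$ is \emph{admissible} in a logic if every substitution that turns $A$ into a theorem does the same for $B$. Lorenzen~\cite{Lorenzen} proposed to take admissibility as the constructive meaning of implication. The intuitionistic calculus does not conform to this reading: Harrop's rule
$$
\neg C\to A\vee B\;\big/\;(\neg C\to A)\vee(\neg C\to B)
$$
is admissible in it, while the corresponding implication, the Kreisel--Putnam axiom, is not provable. An intermediate logic is called \emph{structurally complete} if it proves $A\to B$ for each of its admissible rules $A/B$.

In Problem 41 of his list~\cite{Friedman}, Friedman combined this reading of implication with the constructive reading of the other connectives. He asked about the existence and uniqueness of a set $T$ of propositional formulas such that, for all $A$ and $B$,
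\begin{enumerate}
\item[(F1)] $\bot\notin T$;
\item[(F2)] $A\wedge B\in T$ iff $A\in T$ and $B\in T$;
\item[(F3)] $A\vee B\in T$ iff $A\in T$ or $B\in T$;
\item[(F4)] $A\to B\in T$ iff $\sigma A\in T$ implies $\sigma B\in T$ for every substitution $\sigma$.
\end{enumerate}
We call such a set a \emph{solution}. The solutions closed under substitution are exactly the structurally complete intermediate logics with the disjunction property~\cite{Wojtylak}. Prucnal~\cite{Prucnal76,Prucnal79} proved that Medvedev's logic $\ML$ is the greatest of them.

Medvedev's logic is defined by a class of frames, so Prucnal's theorem does not tell whether a \emph{calculus} can satisfy Friedman's conditions. This is the effective form of the problem: \emph{is some solution recursively enumerable?} For $\ML$ itself the question remained open for decades, see~\cite[Problem 16.3]{CZ}. Finite axiomatizability was excluded by Maksimova, Skvortsov and Shehtman~\cite{MSS}. Recursive axiomatizability was excluded in 2026 by Almeida and Knudstorp~\cite{AK} and, independently, by Pawlowski~\cite{Pawlowski}. Had the solution been unique, this would have closed the matter. However, Feng and Zhang have since constructed solutions containing propositional letters~\cite{FZnote}, as well as structurally complete logics with the disjunction property strictly below $\ML$~\cite{FZ}.

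The complexity of $\ML$ does not pass to its sublogics. The Kreisel--Putnam logic is a decidable sublogic with the disjunction property~\cite{Gabbay}, and Skvortsov's logic of infinite problems, obtained by allowing infinite frames in the definition of $\ML$, is recursively axiomatizable~\cite{Skvortsov}. Moreover, the proofs in~\cite{AK,Pawlowski} start from a finite countermodel, whereas nothing in (F1)--(F4) provides finite countermodels.

We answer the question for all solutions: \emph{every set satisfying {\rm (F1)--(F4)} is $\Pi^0_1$-hard, hence not recursively enumerable}. Thus every intermediate calculus with the disjunction property has an admissible rule that it cannot derive. Since $\ML$ is $\Pi^0_1$, the lower bound is optimal. For intermediate logics, the disjunction property can be replaced by a much weaker hypothesis. Put
$$
\btw_n\;:=\;\bigwedge_{0\le i<j\le n}\neg(p_i\wedge p_j)\;\to\;\bigvee_{0\le i\le n}\neg p_i\,.
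$$
A finite rooted frame validates this formula iff it has at most $n$ maximal points, and a logic has \emph{bounded top width} if it contains some $\btw_n$. We show that \emph{every structurally complete intermediate logic of unbounded top width is $\Pi^0_1$-hard}.

\emph{Periodic tilings} are the source of hardness; their use in this setting is due to~\cite{AK,Pawlowski}. In our proof the period does not come from a finite frame. It comes from a substitution $\sigma$ witnessing that a certain rule is not admissible. The columns and rows of the tiling are classical valuations of the letters introduced by $\sigma$, and there are only finitely many of these.

\emph{Substitutions acting on Kripke models} are our second ingredient, a point of view familiar from Ghilardi's work on unification~\cite{Ghilardi}. The action of $\sigma$ on three-point forks assigns a tile to each pair of a column and a row, and a successor to each column and each row. Gluing three forks into a triangle shows that adjacent tiles match. The existence of the required forks is itself a consequence of structural completeness.

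Section~\ref{sec:medvedev} introduces our formulas and explains their meaning on Medvedev frames. In Section~\ref{sec:models} we define a class of models that covers both Friedman's solutions and the structurally complete logics, and in Section~\ref{sec:forks} we study the upper part of these models. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:width} draws its consequences for intermediate logics, and Section~\ref{sec:conclusions} lists some remaining questions.

\section{The Case of Medvedev Frames}\label{sec:medvedev}

Formulas are built from countably many letters and $\bot$ by means of $\wedge,\vee,\to$, where $\wedge$ and $\vee$ bind more tightly than $\to$. We write $\neg A$ for $A\to\bot$, $\top$ for $\neg\bot$, and $\Box A$ for $\top\to A$. The empty conjunction is $\top$ and the empty disjunction is $\bot$.

For a finite nonempty set $P$ of \emph{vertices}, the \emph{Medvedev frame} $\F_P$ consists of the nonempty subsets of $P$, called \emph{faces}; the successors of a face are its nonempty subsets. We write $\F_n$ when $P$ has $n$ elements. The logic $\ML$ is the set of formulas valid in all these frames. In a Kripke model on $\F_P$, each vertex carries a classical valuation, namely that of its singleton. A face forces $\neg A$ iff none of its vertices carries a valuation satisfying $A$.

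\subsection{Tilings}

A \emph{tile system} is a triple $\cT=(Q,H,V)$, where $Q$ is a finite set and $H,V\subseteq Q\times Q$. A \emph{tiling} is a map $\tau:\Z^2\to Q$ such that, for all $m,n$,
$$
(\tau(m,n),\tau(m+1,n))\in H\,,\qquad(\tau(m,n),\tau(m,n+1))\in V\,.
$$
It is \emph{periodic} if there is $N\ge1$ with $\tau(m+N,n)=\tau(m,n)=\tau(m,n+N)$ for all $m,n$. We rely on the following theorem of Gurevich and Koryakov~\cite{GK}; see also~\cite[Appendix A]{BGG}.

\begin{theorem}\label{thm:GK}
The set of tile systems having a periodic tiling is $\Sigma^0_1$-complete under many-one reductions.
\end{theorem}

\subsection{The formulas}

We use four \emph{sorts}, arranged in two pairs: $0,1$ stand for even and odd columns, and $2,3$ for even and odd rows. The other member of the pair containing $i$ is denoted by $i'$. Two sorts are \emph{crossed} if they lie in different pairs. Given $\cT=(Q,H,V)$, put $R_0=R_1:=H$ and $R_2=R_3:=V$.

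For each sort $i$ and each $q\in Q$, choose formulas $c_i,s_i,y_i,e_q$ of the form $\Box p$, with a different letter $p$ for each. In a Kripke model $\Box p$ is equivalent to $p$; the boxes are needed only for solutions that are not closed under substitution. Informally, $c_i$ marks the vertices of sort $i$, $s_i$ links such a vertex to the next one, and $e_q$ marks the places of the tile $q$. Put
$$
B_i:=\neg\neg c_i\to y_i\,,
$$
and let $A_\cT$ be the conjunction of the following formulas:
\begin{enumerate}
\item[(A1)] for $i\ne j$, the formula $\neg(c_i\wedge c_j)$;
\item[(A2)] for crossed $i,j$, the formula
$$
\Big(\bigwedge_{q\in Q}(e_q\to\neg c_i\vee\neg c_j)\Big)\to\neg c_i\vee\neg c_j\,;
$$
\item[(A3)] for crossed $i,j$ and $q,r\in Q$ with $(q,r)\notin R_i$, the formula
$$
(\neg c_j\to s_i)\wedge(\neg c_{i'}\to e_q)\wedge(\neg c_i\to e_r)\to\neg c_i\vee\neg c_{i'}\vee\neg c_j\,;
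$$
\item[(A4)] for each $i$, the formula
$$
(s_i\to\neg c_i\vee\neg c_{i'})\to\neg c_i\vee B_{i'}\,.
$$
\end{enumerate}
Finally, let
$$
\Phi_\cT\;:=\;A_\cT\to B_0\vee B_1\vee B_2\vee B_3\,.
$$
This formula is computable from $\cT$.

\begin{proposition}\label{prop:refute}
If $\cT$ has a periodic tiling, then $\Phi_\cT\notin\ML$.
\end{proposition}

\begin{proof}
Let $N$ be an even period of the tiling. Take as vertex set $P$ the disjoint union of two copies of $\Z/N\Z$, the columns and the rows. Let $P_0,P_1$ be the sets of even and odd columns, and $P_2,P_3$ the sets of even and odd rows. Write $u^+$ for $u+1$, computed in the copy containing $u$; so $u\in P_i$ implies $u^+\in P_{i'}$. For a column $u$ and a row $v$, let $\tau\{u,v\}$ be the tile at their intersection. Define a Kripke model on $\F_P$ by
\begin{align*}
S\Vdash c_i &\quad\text{iff}\quad S\subseteq P_i\,,\\
S\Vdash y_i &\quad\text{iff}\quad P_i\not\subseteq S\,,\\
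S\Vdash s_i &\quad\text{iff}\quad S\subseteq\{u,u^+\}\text{ for some }u\in P_i\,,\\
S\Vdash e_q &\quad\text{iff}\quad S\subseteq\{u,v\}\text{ for some column $u$ and row $v$ with }\tau\{u,v\}=q\,.
\end{align*}
Each of these conditions passes to subsets. A face $S$ refutes $\neg c_i$ iff it meets $P_i$, and it refutes $B_i$ iff it contains $P_i$. In particular, the root refutes every $B_i$. It remains to check that $A_\cT$ holds everywhere.

(A1) holds because the sets $P_i$ are disjoint. If $S$ refutes the consequent of (A2), pick $u\in S\cap P_i$ and $v\in S\cap P_j$. The face $\{u,v\}$ forces $e_{\tau\{u,v\}}$ and refutes $\neg c_i\vee\neg c_j$, so $S$ refutes the antecedent.

Suppose that $S$ forces the antecedent of (A3) and refutes its consequent. Pick $u,\bar u,v\in S$ of sorts $i,i',j$ respectively. The face $\{u,\bar u\}$ forces $\neg c_j$, hence $s_i$, so $\bar u=u^+$. Likewise $\{u,v\}$ forces $e_q$ and $\{\bar u,v\}$ forces $e_r$. Thus $q=\tau\{u,v\}$ and $r=\tau\{u^+,v\}$, which contradicts $(q,r)\notin R_i$.

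If $S$ refutes the consequent of (A4), it contains some $u\in P_i$ and all of $P_{i'}$. Its subface $\{u,u^+\}$ then shows that $S$ refutes the antecedent.
\end{proof}

The converse will have to be proved in models that need not be finite and are not based on Medvedev frames. We shall need substitutes for the vertices, for the faces $P_{i'}\cup\{u\}$, and for the two-element faces. These are supplied by Lemmas~\ref{lem:tops}, \ref{lem:union} and~\ref{lem:fork} respectively.

\section{Substitutional Models}\label{sec:models}

By a \emph{model} we mean a nonempty preordered set in which each letter is assigned an \emph{arbitrary} set of points. Forcing is defined by the usual intuitionistic clauses; in particular, $w\Vdash A\to B$ iff every $w'\ge w$ forcing $A$ forces $B$. We keep the name \emph{Kripke model} for the case where the sets assigned to letters are upward closed. We write $M\models A$, and say that $A$ is \emph{true in} $M$, if all points of $M$ force $A$.

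A formula is \emph{stable} if it is built from $\bot$ and implications by means of $\wedge$ and $\vee$. In any model, the points forcing a stable formula form an upward closed set. Substitution instances of stable formulas are stable. The formulas $c_i,s_i,y_i,e_q,B_i,A_\cT,\Phi_\cT$ are all stable.

For a substitution $\sigma$ and a model $M$, let $\sigma^*M$ be the model on the same preorder in which $p$ holds at $w$ iff $w$ forces $\sigma p$ in $M$. By induction, $w$ forces $A$ in $\sigma^*M$ iff it forces $\sigma A$ in $M$. If $M$ is a Kripke model, so is $\sigma^*M$.

Let $X$ be a finite set of letters. An \emph{$X$-formula} is a formula whose letters lie in $X$. We identify classical valuations of $X$ with subsets $a\subseteq X$, write $a\models A$ for classical truth, and put
$$
\chi_a:=\bigwedge_{p\in a}\Box p\;\wedge\bigwedge_{p\in X\setminus a}\neg p\,.
$$
If $w\Vdash\chi_a$, all points above $w$ carry the valuation $a$. Hence, for every $X$-formula $A$,
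\begin{equation}\label{eq:classical}
\text{if }w\Vdash\chi_a\,,\text{ then }\quad w\Vdash A\ \text{ iff }\ a\models A\,.
\end{equation}
For $X=\emptyset$, this says that a formula without letters has its classical value at every point. The set of \emph{tops} of $w$ over $X$ is
$$
t_X(w):=\{\,a\subseteq X\mid w'\Vdash\chi_a\text{ for some }w'\ge w\,\}\,.
$$
Note that $w\le w'$ implies $t_X(w')\subseteq t_X(w)$, and that $w\Vdash\chi_a$ implies $t_X(w)=\{a\}$. For $S\subseteq\cP(X)$, put $\nu_S:=\neg\bigvee_{a\in\cP(X)\setminus S}\chi_a$. Then
\begin{equation}\label{eq:nu}
w\Vdash\nu_S\quad\text{iff}\quad t_X(w)\subseteq S\,.
\end{equation}
The \emph{top width} of a model is the supremum of $|t_X(w)|$ over all $X$ and $w$.

\begin{definition}
A model $M$ is \emph{substitutional} if, for all stable $A$ and $B$,
\begin{equation}\label{eq:SC}
M\models A\to B\quad\text{iff}\quad\forall\sigma\;(M\models\sigma A\ \Rightarrow\ M\models\sigma B)\,.
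\end{equation}
\end{definition}

\begin{proposition}\label{prop:models}
Let $T$ be either a solution or a structurally complete intermediate logic of unbounded top width. There is a substitutional model $M$ of infinite top width such that, for stable $A$, we have $M\models A$ iff $A\in T$.
\end{proposition}

\begin{proof}
Suppose first that $T$ is a solution. The points of $M$ are all substitutions, the successors of $\sigma$ are the composites $\rho\circ\sigma$, and $\sigma\Vdash p$ iff $\sigma p\in T$. Conditions (F1)--(F4) are exactly the steps of an induction showing
$$
\sigma\Vdash A\quad\text{iff}\quad\sigma A\in T\,.
$$
The identity $\iota$ lies below every point, so a stable formula is true in $M$ iff it belongs to $T$. Thus~\eqref{eq:SC} follows from (F4). For $a\subseteq X$, let $\gamma$ send the letters of $a$ to $\top$ and all others to $\bot$. The formula $\gamma\chi_a$ has no letters and is classically true. So $\iota\Vdash\gamma\chi_a$, that is, $\gamma\Vdash\chi_a$. Therefore $t_X(\iota)=\cP(X)$ for every $X$.

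In the second case, let $M$ be the canonical Kripke model of $T$, whose points are the prime theories containing $T$. The formulas true in $M$ are those of $T$, and~\eqref{eq:SC} holds by structural completeness and closure under substitution and modus ponens. For each $n$, some point $w$ forces the antecedent of $\btw_n$ and refutes its consequent. Let $X=\{p_0,\dots,p_n\}$. For each $i$, some successor of $w$ forces $p_i$. It also forces $\neg p_j$ for $j\ne i$, and hence $\chi_{\{p_i\}}$. So $|t_X(w)|\ge n+1$.
\end{proof}

\section{Tops and Forks}\label{sec:forks}

\emph{Throughout this section, $M$ is a substitutional model and $X$ is a finite set of letters.}

\begin{lemma}\label{lem:tops}
\leavevmode
\begin{enumerate}
\item[\rm (i)] If $A$ is stable and $M\models A$, then $M\models\sigma A$ for every $\sigma$, and $A$ is a classical tautology.
\item[\rm (ii)] For every point $w$, the set $t_X(w)$ is nonempty.
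\item[\rm (iii)] If $C$ is a stable $X$-formula, then $w\Vdash\neg C$ iff no $a\in t_X(w)$ satisfies $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the first claim, apply~\eqref{eq:SC} to $\top\to A$. For the second, let $\sigma$ range over the substitutions with values in $\{\top,\bot\}$ and use~\eqref{eq:classical}.

(ii) The stable formula $A:=\bigwedge_{a\subseteq X}\neg\chi_a$ is classically unsatisfiable, and so are its instances. By (i), none of them is true in $M$. By~\eqref{eq:SC} we get $M\models A\to\bot$, so every point refutes some $\neg\chi_a$.

(iii) If some $a\in t_X(w)$ satisfies $C$, then a successor of $w$ forces $C$, by~\eqref{eq:classical}. Conversely, let $w'\ge w$ force $C$. By (ii), some $w''\ge w'$ forces some $\chi_a$. It also forces $C$, since $C$ is stable. So $a\in t_X(w)$ and $a\models C$.
\end{proof}

The next lemma is a form of the Kreisel--Putnam axiom. The proof is Prucnal's argument for the admissibility of Harrop's rule~\cite{Prucnal79}, with the substitution adjusted so that letters need not be persistent.

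\begin{lemma}\label{lem:union}
Let $w$ be a point, let $S\subseteq\cP(X)$, and let $D_1,\dots,D_k$ be stable, $k\ge1$. Suppose that each $D_l$ fails at some $w_l\ge w$ with $t_X(w_l)\subseteq S$. Then there is $w'\ge w$ with $t_X(w')\subseteq S$ at which all the $D_l$ fail.
\end{lemma}

\begin{proof}
We show that, for all stable $A,B,C$,
\begin{equation}\label{eq:KP}
M\models(\neg C\to A\vee B)\to(\neg C\to A)\vee(\neg C\to B)\,.
\end{equation}
The lemma then follows by induction on $k$, taking $\neg C=\nu_S$, $A=D_1\vee\dots\vee D_{k-1}$ and $B=D_k$, and using~\eqref{eq:nu}.

Since instances of stable formulas are stable, by~\eqref{eq:SC} it is enough to assume that $M\models\neg C\to A\vee B$ and to prove that the consequent of~\eqref{eq:KP} is true in $M$. Let $Y$ be the set of letters of $A,B,C$. If $C$ is a classical tautology, no point forces $\neg C$, by Lemma~\ref{lem:tops}(ii) and (iii), and both disjuncts are true. Otherwise, choose $b\subseteq Y$ with $b\not\models C$ and put
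$$
\rho p:=\begin{cases}(p\wedge\neg C)\vee\neg\neg C&\text{if }p\in b\,,\\ p\wedge\neg C&\text{if }p\notin b\,.\end{cases}
$$
Classically, $\rho$ fixes the valuations of $Y$ that falsify $C$ and sends all others to $b$. So $\rho C$ is unsatisfiable, and $M\models\neg\rho C$ by Lemma~\ref{lem:tops}(iii). By Lemma~\ref{lem:tops}(i) we also have $M\models\neg\rho C\to\rho A\vee\rho B$. Hence every point forces $\rho A$ or $\rho B$.

On the upward closed set of points forcing $\neg C$, each $\rho p$ agrees with $p$. Therefore $\rho A$ agrees there with $A$, and $\rho B$ with $B$. As $\rho A$ is stable, a point forcing $\rho A$ forces $\neg C\to A$. Likewise, a point forcing $\rho B$ forces $\neg C\to B$.
\end{proof}

It follows that sets of tops behave like faces. The argument is the one by which Levin~\cite{Levin} and Maksimova~\cite{Maksimova} established the maximality of $\ML$.

\begin{lemma}\label{lem:sound}
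If $M$ has top width at least $n$, every stable formula true in $M$ is valid in $\F_n$.
\end{lemma}

\begin{proof}
Let $\emptyset\ne S\subseteq t_X(w)$. For each $a\in S$, the formula $\neg\chi_a$ fails at a successor of $w$ whose only top is $a$. By Lemma~\ref{lem:union},
\begin{equation}\label{eq:back}
\text{there is }w'\ge w\text{ with }t_X(w')=S\,.
\end{equation}
In particular, we may choose $X$ and $w_0$ so that $P:=t_X(w_0)$ has exactly $n$ elements. By Lemma~\ref{lem:tops}(ii) and~\eqref{eq:back}, the map $t_X$ is a p-morphism from the set of successors of $w_0$ onto $\F_P$.

Given a Kripke model $K$ on $\F_P$, let $\sigma p$ be the disjunction of the $\nu_S$ for the faces $S$ forcing $p$. By~\eqref{eq:nu}, a point $w\ge w_0$ forces $\sigma p$ iff $t_X(w)$ forces $p$ in $K$. By induction, the same holds with any formula in place of $p$. If $A$ is stable and true in $M$, so is $\sigma A$, and therefore $K\models A$.
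\end{proof}

For $a,b\subseteq X$, a \emph{fork over $a,b$} is a Kripke model on $\F_2$, for the letters of $X$, whose two vertices carry the valuations $a$ and $b$. It is determined by the valuation of its root, which may be any subset of $a\cap b$. The following lemma lets us replace an arbitrary point of $M$ by a fork, while keeping two prescribed tops.

\begin{lemma}\label{lem:fork}
Let $M$ have top width at least $2$, and let $D$ be a stable $X$-formula. If $w\Vdash D$ and $a,b\in t_X(w)$, then $D$ is true in some fork over $a,b$.
\end{lemma}

\begin{proof}
The point $w$ shows that $D\to\neg\chi_a\vee\neg\chi_b$ is not true in $M$. By~\eqref{eq:SC}, there is a substitution $\rho$ such that $M\models\rho D$, while some point refutes both $\neg\rho\chi_a$ and $\neg\rho\chi_b$. Let $Y$ be the set of letters of the formulas $\rho p$, $p\in X$. By Lemma~\ref{lem:tops}(iii), there are $\tilde a,\tilde b\subseteq Y$ with $\tilde a\models\rho\chi_a$ and $\tilde b\models\rho\chi_b$.

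Let $K$ be any fork over $\tilde a,\tilde b$. By Lemma~\ref{lem:sound} we have $K\models\rho D$, so $\rho^*K\models D$. The two vertices of $\rho^*K$ satisfy $\chi_a$ and $\chi_b$, so $\rho^*K$ is a fork over $a,b$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We now have what is needed for the converse of Proposition~\ref{prop:refute}.

\begin{proposition}\label{prop:tiling}
Let $M$ be a substitutional model of top width at least $3$. If $\Phi_\cT$ is not true in $M$, then $\cT$ has a periodic tiling.
\end{proposition}

\begin{proof}
By~\eqref{eq:SC}, there are a substitution $\sigma$ and a point $w$ such that $M\models\sigma A_\cT$ and $w$ refutes every $\sigma B_i$. By Lemma~\ref{lem:sound},
\begin{equation}\label{eq:small}
\sigma A_\cT\text{ is valid in }\F_1,\ \F_2\text{ and }\F_3\,.
\end{equation}
Let $X$ be the set of letters of $\sigma\Phi_\cT$, and define the finite sets
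$$
P_i:=\{\,a\in t_X(w)\mid a\models\sigma c_i\,\}\,.
$$
By (A1) and~\eqref{eq:small}, a classical valuation satisfies at most one of the formulas $\sigma c_i$. In particular, the $P_i$ are pairwise disjoint.

For each $i$, choose $w_i\ge w$ forcing $\neg\neg\sigma c_i$ and refuting $\sigma y_i$. Lemma~\ref{lem:tops}(ii), and Lemma~\ref{lem:tops}(iii) with $C=\neg\sigma c_i$, give
\begin{equation}\label{eq:witness}
w_i\nVdash\sigma B_i\qquad\text{and}\qquad\emptyset\ne t_X(w_i)\subseteq P_i\,.
\end{equation}
So each $P_i$ is nonempty. Call the elements of $P_0\cup P_1$ columns, and those of $P_2\cup P_3$ rows.

\smallskip
\emph{Tiles.} For a column $u\in P_i$ and a row $v\in P_j$, let $K\{u,v\}$ be the fork over $u,v$ whose root forces no letter. This root refutes $\neg\sigma c_i\vee\neg\sigma c_j$. By (A2) and~\eqref{eq:small}, there is $q\in Q$ such that some point of the fork forces $\sigma e_q$ and refutes $\neg\sigma c_i\vee\neg\sigma c_j$. That point is the root, since neither vertex satisfies both $\sigma c_i$ and $\sigma c_j$. Fix one such $q$ and call it $\tau\{u,v\}$. Thus
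\begin{equation}\label{eq:tile}
K\{u,v\}\models\sigma e_{\tau\{u,v\}}\,.
\end{equation}

\smallskip
\emph{Successors.} Let $i$ be any sort, let $u\in P_i$, and put $S:=P_{i'}\cup\{u\}$. A successor of $w$ forcing $\chi_u$ refutes $\neg\sigma c_i$ and has $u$ as its only top. By~\eqref{eq:witness}, the point $w_{i'}$ refutes $\sigma B_{i'}$ and has all its tops in $S$. Lemma~\ref{lem:union} yields $w'\ge w$ with $t_X(w')\subseteq S$ refuting $\neg\sigma c_i\vee\sigma B_{i'}$.

Since $M\models\sigma A_\cT$, by (A4) some $w''\ge w'$ forces $\sigma s_i$ and refutes both $\neg\sigma c_i$ and $\neg\sigma c_{i'}$. We have $t_X(w'')\subseteq S\subseteq t_X(w)$, and by Lemma~\ref{lem:tops}(iii) the set $t_X(w'')$ meets both $P_i$ and $P_{i'}$. The only element of $S\cap P_i$ is $u$. So $t_X(w'')$ contains $u$ and some element of $P_{i'}$; fix one and call it $u^+$. Lemma~\ref{lem:fork} now provides a fork $G_u$ over $u,u^+$ such that
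\begin{equation}\label{eq:succ}
G_u\models\sigma s_i\,.
\end{equation}

\smallskip
\emph{Matching.} Let $u\in P_i$ and $v\in P_j$, where $i,j$ are crossed, and put $q:=\tau\{u,v\}$ and $r:=\tau\{u^+,v\}$. We claim that $(q,r)\in R_i$.

Consider the Medvedev frame with the three vertices $u,u^+,v$. Let each singleton $\{a\}$ carry the valuation $a$, let $\{u,u^+\}$ carry the valuation of the root of $G_u$, and let the three remaining faces force no letter. This is a Kripke model. Its two-element faces $\{u,u^+\}$, $\{u,v\}$ and $\{u^+,v\}$ generate the forks $G_u$, $K\{u,v\}$ and $K\{u^+,v\}$ respectively.

A face forces $\neg\sigma c_j$ iff it omits $v$, and then it forces $\sigma s_i$ by~\eqref{eq:succ}. A face forces $\neg\sigma c_{i'}$ iff it omits $u^+$, and then it forces $\sigma e_q$ by~\eqref{eq:tile}. A face forces $\neg\sigma c_i$ iff it omits $u$, and then it forces $\sigma e_r$, again by~\eqref{eq:tile}. Hence the root forces
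$$
\sigma\big((\neg c_j\to s_i)\wedge(\neg c_{i'}\to e_q)\wedge(\neg c_i\to e_r)\big)
$$
and refutes $\sigma(\neg c_i\vee\neg c_{i'}\vee\neg c_j)$. If $(q,r)\notin R_i$, this contradicts (A3) and~\eqref{eq:small}. The claim is proved.

\smallskip
\emph{Periodicity.} The map $u\mapsto u^+$ sends the finite nonempty set of columns into itself, so it has a cycle there. This gives a periodic sequence of columns $(u_m)_{m\in\Z}$ with $u_{m+1}=u_m^+$. In the same way we obtain a periodic sequence of rows $(v_n)_{n\in\Z}$ with $v_{n+1}=v_n^+$. The map $(m,n)\mapsto\tau\{u_m,v_n\}$ respects $H$ by the claim for $i\in\{0,1\}$, and it respects $V$ by the claim for $i\in\{2,3\}$. It is therefore a periodic tiling.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be either a solution of Friedman's Problem 41 or a structurally complete intermediate logic of unbounded top width. Then, for every tile system $\cT$,
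$$
\Phi_\cT\in T\quad\text{iff}\quad\cT\text{ has no periodic tiling.}
$$
Consequently, $T$ is $\Pi^0_1$-hard under many-one reductions and is not recursively enumerable.
\end{theorem}

\begin{proof}
Let $M$ be the model of Proposition~\ref{prop:models}. Since $\Phi_\cT$ is stable, it belongs to $T$ iff it is true in $M$. If it is true in $M$, it belongs to $\ML$ by Lemma~\ref{lem:sound}, and $\cT$ has no periodic tiling by Proposition~\ref{prop:refute}. If it is not true in $M$, then $\cT$ has a periodic tiling by Proposition~\ref{prop:tiling}. The last assertion follows from Theorem~\ref{thm:GK}.
\end{proof}

\section{Logics of Bounded Top Width}\label{sec:width}

For intermediate logics given by a calculus, Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:calculus}
A recursively axiomatizable, structurally complete intermediate logic has bounded top width and lacks the disjunction property.
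\end{corollary}

\begin{proof}
Such a logic is recursively enumerable, so by Theorem~\ref{thm:main} its top width is bounded and it is not a solution. As it satisfies (F1), (F2) and (F4), it violates (F3).
\end{proof}

Since the formulas $\Phi_\cT$ do not depend on the logic, the theorem also applies to sets of formulas that are not themselves structurally complete.

\begin{corollary}\label{cor:between}
If $L$ is a structurally complete intermediate logic and $L\subseteq\Gamma\subseteq\ML$, then $\Gamma$ is $\Pi^0_1$-hard. In particular, no intermediate logic contained in Skvortsov's logic of infinite problems is structurally complete.
\end{corollary}

\begin{proof}
The formula $\btw_n$ fails in $\F_{n+1}$, so $L$ has unbounded top width. If $\cT$ has no periodic tiling, then $\Phi_\cT\in L\subseteq\Gamma$ by Theorem~\ref{thm:main}. Otherwise $\Phi_\cT\notin\Gamma$ by Proposition~\ref{prop:refute}. For the last claim, Skvortsov's logic is a recursively enumerable subset of $\ML$~\cite{Skvortsov}.
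\end{proof}

The bound on the top width in Corollary~\ref{cor:calculus} cannot be made uniform. The logic of $\F_n$ is decidable and contains $\btw_n$ but not $\btw_{n-1}$. It is also known to be structurally complete, by Prucnal's argument for $\ML$~\cite{Prucnal76}, which we recall.

\begin{proposition}\label{prop:sharp}
For every $n\ge1$, the logic of $\F_n$ is structurally complete.
\end{proposition}

\begin{proof}
Suppose that $A\to B$ is not valid in $\F_n$. Then there is a Kripke model $K$ on some $\F_P$, $|P|\le n$, in which $A$ is true and $B$ is not. Choose a finite $X$ and a surjection $f:\cP(X)\to P$. Let $\sigma p$ be the disjunction of the $\nu_S$ for those nonempty $S\subseteq\cP(X)$ whose image $f(S)$ forces $p$ in $K$.

Let $K'$ be any Kripke model on a Medvedev frame. For a face $U$ of $K'$, the set $t_X(U)$ consists of the valuations of $X$ carried by the vertices of $U$. So $U\mapsto f(t_X(U))$ is a p-morphism, and by~\eqref{eq:nu} it is a p-morphism of models from $\sigma^*K'$ to $K$. Hence $\sigma A\in\ML$. If $K'$ is based on $\F_P$ and each vertex $x$ carries a valuation in $f^{-1}(x)$, this map is the identity. So $\sigma B$ is not valid in $\F_n$, and the rule $A/B$ is not admissible.
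\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

Friedman's conditions do not determine a unique set of formulas, but they do determine the status of each $\Phi_\cT$, and this suffices to exclude an effective solution. The argument uses the clause for implication both to obtain a substitution and, in Lemma~\ref{lem:fork}, to replace arbitrary witnesses by forks. Apart from the refutation in Proposition~\ref{prop:refute}, it involves only Medvedev frames with at most three vertices.

Two questions remain. First, every solution computes the halting problem, and $\ML$ attains this bound. We do not know whether every Turing degree above $\mathbf{0}'$ contains a structurally complete intermediate logic with the disjunction property, nor whether $\ML$ is the only such logic of complexity $\Pi^0_1$.

Second, the number of letters in $\Phi_\cT$ grows with the number of tiles. Wojtylak~\cite{Wojtylak} showed that all solutions closed under substitution agree on formulas in one letter. Our proof does not decide whether, for some fixed $k$, the $k$-letter fragment of every solution is $\Pi^0_1$-hard.

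\end{document}
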